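\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Lattice Fisher-KPP fronts in almost periodic media]{Fronts for Fisher-KPP lattice equations in almost periodic media: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Liang, Wang, Zhou and Zhou on traveling fronts for Fisher-KPP lattice equations in almost periodic media. One weighted estimate for the linearized semigroup yields both the supercritical fronts and their almost periodicity. Slower fronts are excluded by the log-concavity in time of one entry of the heat kernel on a finite interval. The critical front is a limit of supercritical ones. No generalized principal eigenvalue, Harnack inequality or spreading speed theorem is used.
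\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}
The study of traveling fronts for reaction-diffusion equations goes back to \cite{Fisher,KPP}. In periodic media, Fisher-KPP fronts exist exactly at and above a minimal speed; see \cite{BH02} for continuous equations and \cite{GH} for lattices. In general heterogeneous media fronts may fail to exist \cite{NRRZ}. The almost periodic case was treated by Nadin and Rossi \cite{NR} on the line, and by Liang, Wang, Zhou and Zhou \cite{LWZZ} on the lattice. Our purpose is to simplify the proof of the main theorem of \cite{LWZZ}.

For a sequence $g$ on $\Z$, put $g\cdot k=g(\cdot+k)$. Let $c$ be almost periodic, which means that the closure $\cH$ of $\{c\cdot k:k\in\Z\}$ in $\ell^\infty(\Z)$ is compact. We assume $\inf c>0$ and write $c_+=\sup c$. For $g\in\cH$ we consider
\begin{equation}\label{kpp}
u_t=\Delta u+g(n)u(1-u),\qquad \Delta u(n)=u(n+1)+u(n-1)-2u(n).
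\end{equation}
As usual, solutions take values in $[0,1]$. They are called entire if they are defined on $\R\times\Z$. We recall the two notions of front, from \cite{LWZZ} and \cite{BH12} respectively.

\begin{Definition}\label{def:ap}
A family $u(\cdot,\cdot;g)$, $g\in\cH$, of entire solutions of \eqref{kpp} is an \emph{almost periodic traveling front with average wave speed $w$} if:
\begin{enumerate}
\item $g\mapsto u(\cdot,\cdot;g)$ is continuous for the locally uniform topology;
\item $u(t,n;g)$ tends to $1$ as $n\to-\infty$ and to $0$ as $n\to+\infty$, uniformly in $g$ and locally uniformly in $t$;
\item there are times $t(k;g)$, continuous in $g$ for each $k\in\Z$, with
\[
t(n;g\cdot k)=t(n+k;g)-t(k;g),\qquad \lim_{|n-k|\to\infty}\frac{n-k}{t(n;g)-t(k;g)}=w;
\]
\item $u(t+t(k;g),n+k;g)=u(t,n;g\cdot k)$ for all $t,n,k,g$.
\end{enumerate}
\end{Definition}

\begin{Definition}\label{def:gtf}
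An entire solution $u$ of \eqref{kpp} is a \emph{generalized transition front} if, for some $N:\R\to\Z$, the quantity $u(t,N(t)+n)$ tends to $1$ as $n\to-\infty$ and to $0$ as $n\to+\infty$, uniformly in $t\in\R$. Its \emph{average speed} is $\lim_{t-s\to+\infty}\frac{N(t)-N(s)}{t-s}$, when this limit exists.
\end{Definition}

The speeds are described through the linearized operator $\cL_g=\Delta+g$ on $\ell^2(\Z)$. Let $\lambda_1$ be the maximum of its spectrum. It does not depend on $g$, because it is invariant under shifts and continuous in $g$. Since $\Delta$ has spectrum $[-4,0]$, we have $0<\inf c\le\lambda_1\le c_+$. With $\nu$ the Haar measure of $\cH$, the Lyapunov exponent is
\[
L(E)=\lim_{n\to+\infty}\frac1n\int_{\cH}\ln\|A_n(g)\|\,d\nu(g),
\]
where
\[
A_n(g)=A(g\cdot(n-1))\cdots A(g\cdot 1)A(g),\qquad
A(g)=\begin{pmatrix}E+2-g(0)&-1\\1&0\end{pmatrix}.
\]

\begin{Theorem}[{\cite[Theorem 1.1]{LWZZ}}]\label{main}
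Let
\[
w^*=\inf_{E>\lambda_1}\frac{E}{L(E)},\qquad \underline w=\lim_{E\searrow\lambda_1}\frac{E}{L(E)}\in(0,+\infty].
\]
\begin{enumerate}
\item For every $w\in(w^*,\underline w)$ there is a time-increasing almost periodic traveling front with average wave speed $w$.
\item If $w^*<\underline w$, then for every $g\in\cH$ equation \eqref{kpp} has a time-increasing generalized transition front with average speed $w^*$.
\item For no $g\in\cH$ does \eqref{kpp} have a generalized transition front with average speed $w<w^*$.
\end{enumerate}
\end{Theorem}

We obtain monotonicity in the strict form $u_t>0$, and we prove (3) without assuming $w^*<\underline w$. The theorem was recently complemented by Liang, Xu, Zhou and Zhou \cite{LXZZ}, who take it as known and show that average speeds above $\underline w$ do not occur.

\subsection{The method and earlier work}
We compare the three parts with their proofs in \cite{LWZZ} (arXiv version), which follow the plan of \cite{NR}.

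For (1), those papers build a subsolution from generalized principal eigenvalues and approximate correctors. They then recover almost periodicity by a separate comparison of limiting solutions. We keep their starting point, the exponential solutions $e^{Et}\phi_E$ of the linearized equation (see also \cite{Zlatos}), and their idea of comparing a power of $\phi_E$ with $\phi_{E'}$ for some $E'>E$. Here the comparison is the pointwise bound $\phi_E^q\le C(\phi_E+\phi_{E'})$. It makes the approximating solutions converge uniformly on the hull, so that continuity in $g$ passes to the limit.

For (3), the proof in \cite{LWZZ} rests on the spreading theorem of Liang and Zhou \cite{LZ}, which is proved by homogenization. We need only one lower bound for the heat kernel on a finite interval. Reading KPP speeds from Laplace transforms of passage times is an idea of G\"artner and Freidlin \cite{GF}. We combine it with the classical fact that passage times of birth and death chains are sums of independent exponentials and have log-concave densities \cite{KM1,Keilson}. The large deviation lower bound then reduces to drawing a tangent line.

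For (2), the proof in \cite{LWZZ} constructs a steepest entire solution from Heaviside data and adapts two theorems of Nadin \cite{Nadin}. We take a limit of supercritical fronts, as is customary in periodic media. We control the limit by steepness, a tool which originates in \cite{KPP} and is developed in \cite{DGM,Nadin}. That the lattice flow preserves a single change of sign is known \cite{HZ}; we include a short proof by doubling the space variable, in the spirit of \cite{KM2}.

Apart from textbook analysis and two standard facts on almost periodicity, recalled in Section \ref{sec:ap}, everything we use is proved below.

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects elementary properties of \eqref{kpp}. Section \ref{sec:linear} studies the linearized operator and contains the two key estimates, Lemmas \ref{weighted} and \ref{kernel}. In Section \ref{sec:fronts} we prove parts (1), (3) and (2) of Theorem \ref{main}, in this order.

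\section{Preliminaries}\label{sec:prelim}

\subsection{The Cauchy problem and comparison}
Equation \eqref{kpp} is a polynomial differential equation in $\ell^\infty(\Z)$. Its solutions are therefore unique, forward and backward in time, and depend continuously on $g$ and on the initial datum.

Let $z$ be the difference of a bounded subsolution and a bounded supersolution, both $C^1$ in $t$. Then $z_t(n)\le z(n+1)+z(n-1)+h(t,n)z(n)$ with $|h|\le B$ for some constant $B$. Writing $z_\pm=\max\{\pm z,0\}$, we get
\begin{equation}\label{kato}
\partial_t z_+(n)\le z_+(n+1)+z_+(n-1)+Bz_+(n)\quad\text{for a.e. }t.
\end{equation}
Gronwall's lemma for $\sup_n z_+$ gives the comparison principle: $z\le0$ initially implies $z\le 0$ at later times. In particular, \eqref{kpp} defines an order-preserving semiflow $S_g(t)$ on $[0,1]^{\Z}$. Since $|u_t|\le2+c_+$, every sequence of entire solutions has a subsequence converging locally uniformly to an entire solution.

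The tridiagonal matrix $\cL_g+2$ has nonnegative entries. Hence the linear semigroup
\[
P_g(t)=e^{t\cL_g}=e^{-2t}\sum_{k\ge0}\frac{t^k}{k!}(\cL_g+2)^k
\]
acts monotonically on all nonnegative sequences, with values in $[0,+\infty]$. Moreover $P_g(t)\phi=e^{Et}\phi$ whenever $\phi\ge0$ and $\cL_g\phi=E\phi$. Duhamel's formula reads
\begin{equation}\label{duhamel}
S_g(t)a=P_g(t)a-\int_0^tP_g(t-r)\big[g\,(S_g(r)a)^2\big]\,dr .
\end{equation}
Together with the comparison principle, it gives
\begin{equation}\label{contraction}
0\le S_g(t)a-S_g(t)b\le P_g(t)(a-b)\qquad\text{if }0\le b\le a\le1.
\end{equation}

\begin{Lemma}\label{monotone}
Let $u$ be a nonconstant entire solution of \eqref{kpp} which is nondecreasing in $t$. Then $u_t>0$, and $u(t,n)\to1$ as $t\to+\infty$ for every $n$.
\end{Lemma}

\begin{proof}
A stationary solution is a bounded concave sequence, hence constant, hence $0$ or $1$. The limit of $u$ as $t\to+\infty$ is a nonzero stationary solution, so it equals $1$. The function $z=u_t\ge0$ solves $z_t(n)=z(n+1)+z(n-1)+h(t,n)z(n)$ with $h=g(1-2u)-2$. If $z(t_0,n_0)=0$, then $z_t(t_0,n_0)=0$, and so $z(t_0,n_0\pm1)=0$. By induction $u(t_0,\cdot)$ is stationary. Then $u$ is constant, a contradiction.
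\end{proof}

\subsection{Steepness}
We say that a sequence $a$ is \emph{steeper} than $b$, and write $a\succeq b$, if there are no integers $m<n$ with $a(m)<b(m)$ and $a(n)>b(n)$. This relation is preserved under pointwise limits.

\begin{Lemma}\label{steep}
If $a,b\in[0,1]^\Z$ and $a\succeq b$, then $S_g(t)a\succeq S_g(t)b$ for all $t\ge0$.
\end{Lemma}

\begin{proof}
Let $z=S_g(t)a-S_g(t)b$. Both $z_+$ and $z_-$ satisfy \eqref{kato}. Put
\[
Q(t)=\sup_{m\le n}z_-(t,m)\,z_+(t,n),
\]
so that $Q(0)=0$. The product vanishes when $m=n$. When $m<n$, the four pairs $(m\pm1,n)$ and $(m,n\pm1)$ all occur in the supremum, so \eqref{kato} gives $\partial_t[z_-(m)z_+(n)]\le(4+2B)Q$ almost everywhere. Thus $Q(t)\le(4+2B)\int_0^tQ$, and $Q\equiv0$.
\end{proof}

\subsection{Almost periodicity}\label{sec:ap}
The shift on $\cH$ is a minimal rotation of a compact group. We use two consequences (see \cite[Chapters 5 and 6]{Walters}). First, for $g\in\cH$ and $\epsilon>0$ there are arbitrarily large $k$ with $\|g\cdot k-g\|_\infty<\epsilon$. Second, for every continuous $F:\cH\to\R$,
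\begin{equation}\label{mean}
\frac1n\sum_{j=0}^{n-1}F(g\cdot j)\longrightarrow\int_\cH F\,d\nu\qquad\text{as $n\to+\infty$, uniformly in }g.
\end{equation}

\section{The linearized problem}\label{sec:linear}

\subsection{Decaying solutions and the Lyapunov exponent}
This subsection is standard theory of Jacobi matrices (see \cite{Teschl}), included for completeness. Let $K_\ell(g)$ be the restriction of the matrix $\cL_g$ to $\{1,\dots,\ell\}$, and let $\mu_1\ge\dots\ge\mu_\ell$ be its eigenvalues, which lie in $[-4,\lambda_1]$. Put
\[
D_\ell(E;g)=\det(E-K_\ell(g))=\prod_{j=1}^\ell(E-\mu_j).
\]

\begin{Proposition}\label{phi}
Let $E>\lambda_1$. Then $L(E)>0$, and $\frac1\ell\ln D_\ell(E;g)\to L(E)$ uniformly in $g$. Moreover, $\cL_g\phi=E\phi$ has a positive solution $\phi_E(n;g)$ on $\Z$, continuous in $g$, with $\phi_E(0;g)=1$ and the following properties:
\begin{enumerate}
\item $\phi_E(n+k;g)=\phi_E(k;g)\,\phi_E(n;g\cdot k)$ for all $n,k\in\Z$;
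\item $\phi_{E'}(n;g)/\phi_E(n;g)$ is nonincreasing in $n$ if $E'\ge E$;
\item for every $\epsilon>0$ there is $C_\epsilon$ such that
\begin{equation}\label{rate}
|\ln\phi_E(n;g)+nL(E)|\le\epsilon|n|+C_\epsilon\qquad(n\in\Z,\ g\in\cH).
\end{equation}
\end{enumerate}
\end{Proposition}

\begin{proof}
The restriction $\cL_g^+$ of $\cL_g$ to $\ell^2(\{1,2,\dots\})$ is self-adjoint and at most $\lambda_1$. With $\delta_1$ the unit vector at $1$, define $\phi_E(\cdot;g)$ on $n\ge1$ as
\[
(E-\cL_g^+)^{-1}\delta_1=\int_0^\infty e^{-Et}e^{t\cL_g^+}\delta_1\,dt>0 .
\]
Set $\phi_E(0;g)=1$ and extend to $n<0$ by the equation. Since $E-\cL_g^+$ is invertible, this is the only solution which equals $1$ at $0$ and is square summable at $+\infty$. Uniqueness gives (1) for $k\ge0$. Applied to $g\cdot(-k)$, this identity shows that $\phi_E(n;g)>0$ for $n\ge-k$. So $\phi_E$ is positive on $\Z$, and (1) holds for every $k$.

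The function $r_E(g)=\phi_E(1;g)$ is continuous in $g$ and decreasing in $E$, and $\phi_E(n+1;g)=r_E(g\cdot n)\phi_E(n;g)$. This gives continuity in $g$ and (2). By \eqref{mean}, it also gives \eqref{rate} with $\gamma=-\int\ln r_E\,d\nu$ in place of $L(E)$. We have $\gamma>0$, because Jensen's inequality yields
\[
\sum_{n\ge1}e^{-2n\gamma}\le\int_\cH\sum_{n\ge1}\phi_E(n;g)^2\,d\nu\le(E-\lambda_1)^{-2}.
\]

It remains to identify $\gamma$. With $D_{-1}=0$ and $D_0=1$, the sequence $n\mapsto D_{n-1}$ solves the same recurrence as $\phi_E$ for $n\ge1$. Their Wronskian $D_n\phi_E(n)-D_{n-1}\phi_E(n+1)$ is therefore equal to $1$ for $n\ge0$, whence
\[
D_\ell=\phi_E(\ell+1)\sum_{n=0}^{\ell}\frac1{\phi_E(n)\phi_E(n+1)} .
\]
It follows that $\frac1\ell\ln D_\ell\to\gamma$ uniformly in $g$. Finally, by induction,
\[
A_\ell(g\cdot1)=\begin{pmatrix}D_\ell(E;g)&-D_{\ell-1}(E;g\cdot1)\\ D_{\ell-1}(E;g)&-D_{\ell-2}(E;g\cdot1)\end{pmatrix},
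\]
so $\gamma=L(E)$.
\end{proof}

\begin{Corollary}\label{blocks}
The function $L$ is continuous and nondecreasing on $(\lambda_1,+\infty)$, and $0<w^*<+\infty$. Given $\epsilon>0$, for all large $\ell$ and all $g\in\cH$ we have
\begin{equation}\label{blockbounds}
\mu_1\ge\lambda_1-\epsilon,\qquad
\ln D_\ell(E;g)\le\ell\Big(\frac{E}{w^*}+\epsilon\Big)\quad\text{for all }E\ge\lambda_1+\epsilon .
\end{equation}
\end{Corollary}

\begin{proof}
On $[\lambda_1+\epsilon,+\infty)$ the functions $\frac1\ell\ln D_\ell=\frac1\ell\sum_j\ln(E-\mu_j)$ are increasing, $\epsilon^{-1}$-Lipschitz and at most $\ln(E+4)$. This gives the claims on $L$ and $w^*$. It also shows that their convergence to $L(E)\le E/w^*$ is uniform in $g$ and locally uniform in $E$. Since $\ln(E+4)\le E/w^*$ for large $E$, the second bound in \eqref{blockbounds} follows.

For the first, fix $g$ and a finitely supported unit vector $f$ with $\langle\cL_gf,f\rangle$ close to $\lambda_1$. Choose a large $k$ with $g\cdot k$ close to $g$. Then $f(\cdot-k)$ is supported in $n\ge1$ and has almost the same Rayleigh quotient. Hence $\mu_1$ increases to $\lambda_1$ as $\ell\to\infty$. Since $\mu_1$ is continuous in $g$, the convergence is uniform by Dini's theorem.
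\end{proof}

\subsection{A weighted estimate for the semigroup}
For $w\in(w^*,\underline w)$, define
\[
E(w)=\inf\{E>\lambda_1:\ E/L(E)<w\}.
\]
The set is nonempty because $w>w^*$, and $E(w)>\lambda_1$ because $w<\underline w$. By continuity, $E(w)/L(E(w))=w$. Note that $E(w)$ is nonincreasing in $w$.

\begin{Lemma}\label{weighted}
Let $w\in(w^*,\underline w)$ and $E=E(w)$. There are $q\in(1,2)$ and $\kappa,C>0$ such that
\[
P_g(\tau)\,\phi_E(\cdot;g)^q\le Ce^{(qE-\kappa)\tau}\phi_E(\cdot;g)^q\qquad(\tau\ge0,\ g\in\cH).
\]
\end{Lemma}

\begin{proof}
By the definition of $E(w)$ there is $E'\in(E,2E)$ with $E'/L(E')<E/L(E)$. So we can choose $q$ with
\[
\frac{E'}E<q<\min\Big\{2,\frac{L(E')}{L(E)}\Big\},
\]
and we put $\kappa=qE-E'>0$. By \eqref{rate}, $\phi_E^q/\phi_E$ is bounded on $n\ge0$ and $\phi_E^q/\phi_{E'}$ is bounded on $n\le0$, uniformly in $g$. Hence $\phi_E^q\le C_0(\phi_E+\phi_{E'})$ on $\Z$. Applying $P_g(\tau)$ and evaluating at $0$, we get
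\[
\big(P_g(\tau)\phi_E^q\big)(0)\le C_0(e^{E\tau}+e^{E'\tau})\le2C_0e^{(qE-\kappa)\tau}.
\]
This is the claim at the site $0$. By Proposition \ref{phi}(1), the claim for $g$ at the site $n$ is the claim for $g\cdot n$ at the site $0$.
\end{proof}

\subsection{Growth across a finite interval}
Let $p_\ell(t;g)$ be the $(\ell,1)$ entry of the matrix $e^{tK_\ell(g)}$.

\begin{Lemma}\label{kernel}
If $0<w<w^*$, then $\inf_{g\in\cH}p_\ell(\ell/w;g)\to+\infty$ as $\ell\to\infty$.
\end{Lemma}

\begin{proof}
Write $p=p_\ell(\cdot;g)$.

\emph{Step 1: $p$ is positive and log-concave on $(0,+\infty)$.} The matrix $K_\ell(g)$ is tridiagonal with off-diagonal entries $1$. So Cramer's rule gives, for $E>\mu_1$,
\begin{equation}\label{laplace}
\int_0^\infty e^{-Et}p(t)\,dt=(E-K_\ell(g))^{-1}(\ell,1)=\frac1{D_\ell(E;g)}=\prod_{j=1}^\ell\frac1{E-\mu_j}.
\end{equation}
By uniqueness of the Laplace transform, $p$ is the convolution on $[0,+\infty)$ of the functions $e^{\mu_jt}$. It is thus obtained from an exponential by repeatedly multiplying by exponentials and taking primitives from $0$. Both operations preserve positivity and log-concavity. Indeed, if $f>0$ is log-concave and $F(t)=\int_0^tf$, then
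\[
\frac{F(t)}{F'(t)}=\int_0^t\frac{f(t-s)}{f(t)}\,ds
\]
is nondecreasing in $t$, because the integrand is.

\emph{Step 2: the tangent line.} Fix $\epsilon>0$ and let $\ell$ be so large that \eqref{blockbounds} holds. Put $T=\ell/w$ and $\beta=p'(T)/p(T)$. By Step 1,
\[
p(t)\le p(T)e^{\beta(t-T)}\qquad(t>0).
\]
Since \eqref{laplace} is unbounded as $E\searrow\mu_1$, this forces $\beta\ge\mu_1\ge\lambda_1-\epsilon$. Taking $E=\beta+2\epsilon\ge\lambda_1+\epsilon$ in \eqref{laplace}, we find
\[
\frac1{D_\ell(\beta+2\epsilon;g)}\le\frac{p(T)e^{-\beta T}}{2\epsilon}.
\]
By \eqref{blockbounds}, therefore,
\begin{align*}
\ln p(T)&\ge\ln(2\epsilon)+\ell\Big[\frac\beta w-\frac{\beta+2\epsilon}{w^*}-\epsilon\Big]\\
&\ge\ln(2\epsilon)+\ell\Big[(\lambda_1-\epsilon)\Big(\frac1w-\frac1{w^*}\Big)-\frac{2\epsilon}{w^*}-\epsilon\Big].
\end{align*}
The last bracket does not depend on $\ell$ or $g$, and it is positive for small $\epsilon$.
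\end{proof}

\section{Existence and non-existence of fronts}\label{sec:fronts}

\subsection{Almost periodic fronts}\label{sec:super}
Fix $w\in(w^*,\underline w)$, let $E=E(w)$, and take $q,\kappa,C$ from Lemma \ref{weighted}. Put
\[
v(t,n;g)=e^{Et}\phi_E(n;g),\qquad t(k;g)=-\frac1E\ln\phi_E(k;g).
\]
Suppressing $n$ and $g$, we have for $s\le t$
\begin{equation}\label{vq}
P_g(t-s)v(s)=v(t),\qquad P_g(t-s)v(s)^q\le Ce^{-\kappa(t-s)}v(t)^q .
\end{equation}
We approximate the front by the solutions
\[
u_s(t)=S_g(t-s)\min\{1,v(s)\},\qquad t\ge s .
\]
The next theorem proves Theorem \ref{main}(1).

\begin{Theorem}\label{super}
As $s\to-\infty$, the functions $u_s$ converge, locally uniformly in $(t,n)$ and uniformly in $g$, to an almost periodic traveling front $u^w$ with average wave speed $w$. It satisfies $u^w\le v$ and $\partial_tu^w>0$.
\end{Theorem}

\begin{proof}
\emph{Step 1: convergence.} By \eqref{contraction} with $b=0$, we have $u_s\le v$. Since $1<q<2$, it follows that $u_s^2\le u_s^q\le v^q$; also $(v-1)_+\le v^q$. So \eqref{duhamel} and \eqref{vq} give
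\begin{equation}\label{error}
\begin{aligned}
v(t)-u_s(t)&=P_g(t-s)(v(s)-1)_++\int_s^tP_g(t-r)\big[g\,u_s(r)^2\big]dr\\
&\le C_1v(t)^q,
\end{aligned}
\end{equation}
where $C_1=C(1+c_+/\kappa)$. Now let $s'\le s\le t$. We have $u_{s'}(s)\le\min\{1,v(s)\}=u_s(s)$, and by \eqref{error} the difference is at most $C_1v(s)^q$. Hence, by \eqref{contraction} and \eqref{vq},
\[
0\le u_s(t)-u_{s'}(t)\le CC_1e^{-\kappa(t-s)}v(t)^q .
\]
This proves the stated convergence. The limit $u=u^w$ is an entire solution, and
\begin{equation}\label{sandwich}
v-C_1v^q\le u\le v .
\end{equation}
In particular, $u(\cdot,\cdot;g)$ is nonconstant for every $g$.

\emph{Step 2: properties inherited from $v$.} The datum $\min\{1,v(s,\cdot;g)\}$ is continuous in $g$ as an element of $\ell^\infty(\Z)$. Indeed, each coordinate is continuous, and by \eqref{rate} the limits at $\pm\infty$ are uniform in $g$. So $u_s$ depends continuously on $g$, and so does $u$ by Step 1. This is property (1) of Definition \ref{def:ap}.

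Property (3) follows from Proposition \ref{phi}(1) and \eqref{rate}, since $E/L(E)=w$. Proposition \ref{phi}(1) also gives $v(t+\tau,n+k;g)=v(t,n;g\cdot k)$ for $\tau=t(k;g)$. Therefore
\[
u_{s+\tau}(t+\tau,n+k;g)=u_s(t,n;g\cdot k),
\]
and letting $s\to-\infty$ gives property (4).

For $\tau>0$ we have $v(s+\tau)\ge v(s)$, hence $u_{s+\tau}(t+\tau)\ge u_s(t)$. So $u$ is nondecreasing in $t$, and $u_t>0$ by Lemma \ref{monotone}.

\emph{Step 3: the limits.} By Lemma \ref{monotone}, $u(t,0;g)$ increases to $1$ as $t\to+\infty$, and Dini's theorem on $\cH$ makes the convergence uniform. Together with \eqref{sandwich}, this gives
\begin{equation}\label{timelimits}
\lim_{t\to-\infty}u(t,0;g)=0,\qquad\lim_{t\to+\infty}u(t,0;g)=1,\qquad\text{uniformly in }g .
\end{equation}
By property (4), $u(t,n;g)=u(t-t(n;g),0;g\cdot n)$. By \eqref{rate}, $t(n;g)\to\pm\infty$ as $n\to\pm\infty$, uniformly in $g$. Property (2) follows.
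\end{proof}

\subsection{Non-existence below the speed $w^*$}
Theorem \ref{main}(3) is contained in the following statement.

\begin{Proposition}\label{lower}
Let $g\in\cH$, and let $u$ be a generalized transition front of \eqref{kpp}, with $N$ as in Definition \ref{def:gtf}. Then
\[
\liminf_{t-s\to+\infty}\frac{N(t)-N(s)}{t-s}\ge w^* .
\]
\end{Proposition}

\begin{proof}
Fix $w\in(0,w^*)$ and put $T=\ell/w$. By Lemma \ref{kernel}, for all large $\ell$ we have $p_\ell(T;\cdot)\ge e$ on $\cH$. Fix such an $\ell$, and choose $\eta\in(0,1)$ with $c_+\eta e^{c_+T}\le1/T$. We claim that
\begin{equation}\label{step}
u(s,m)\ge\eta\quad\Longrightarrow\quad u(s+T,m+\ell-1)\ge\eta .
\end{equation}
After a translation, which replaces $g$ by $g\cdot(m-1)$, we may assume $s=0$ and $m=1$. Let
\[
y(t)=\eta\,e^{-t/T}e^{tK_\ell(g)}\delta_1,
\]
extended by zero outside $\{1,\dots,\ell\}$. Since $\mu_1\le c_+$, on $[0,T]$ we have $0\le y\le\eta e^{c_+T}$, and so $gy^2\le y/T$. Thus
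\[
y_t\le\cL_gy-y/T\le\Delta y+gy(1-y)\qquad\text{on }[0,T]\times\Z .
\]
As $y(0)\le u(0)$, comparison gives $u(T,\ell)\ge y(T,\ell)=\eta e^{-1}p_\ell(T;g)\ge\eta$. This proves \eqref{step}.

Choose $R\in\Z$ such that, for all $t$, we have $u(t,N(t)-R)\ge\eta$ and $u(t,n)<\eta e^{-2T}$ for $n\ge N(t)+R$. Let $t>s$ and $k=\lfloor(t-s)/T\rfloor$. Apply \eqref{step} $k$ times, and use $u_t\ge-2u$ on the remaining time interval. This yields
\[
u\big(t,N(s)-R+k(\ell-1)\big)\ge\eta e^{-2T},
\]
so $N(t)-N(s)\ge k(\ell-1)-2R$. The lower limit is therefore at least $w(\ell-1)/\ell$. Let $\ell\to\infty$ and then $w\nearrow w^*$.
\end{proof}

\subsection{The critical front}
Assume $w^*<\underline w$ and fix $g\in\cH$. We first observe that, among the fronts of Theorem \ref{super}, the slower ones are steeper.

\begin{Lemma}\label{ordered}
If $w^*<w'\le w<\underline w$, then $u^{w'}(t',\cdot;g)\succeq u^w(t,\cdot;g)$ for all $t,t'\in\R$.
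\end{Lemma}

\begin{proof}
Let $E=E(w)$ and $E'=E(w')\ge E$. For any $\alpha,\alpha'>0$, Proposition \ref{phi}(2) shows that if $\alpha'\phi_{E'}<\alpha\phi_E$ at one site, the same holds at all sites to its right. Hence $\min\{1,\alpha'\phi_{E'}\}\succeq\min\{1,\alpha\phi_E\}$. Take $\alpha=e^{E(t-\tau)}$ and $\alpha'=e^{E'(t'-\tau)}$, apply $S_g(\tau)$ and Lemma \ref{steep}, and let $\tau\to+\infty$.
\end{proof}

Take $w_k\searrow w^*$. By \eqref{timelimits} there are times $s_k$ with $u^{w_k}(s_k,0;g)=1/2$. Along a subsequence, $u^{w_k}(\cdot+s_k,\cdot;g)$ converges locally uniformly to an entire solution $U$ of \eqref{kpp}. It is nondecreasing in $t$, it satisfies $U(0,0)=1/2$, and by Lemma \ref{ordered}
\begin{equation}\label{Usteep}
U(t,\cdot)\succeq u^w(t',\cdot;g)\qquad\text{for all }t,t'\in\R,\ w\in(w^*,\underline w).
\end{equation}
The next theorem proves Theorem \ref{main}(2).

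\begin{Theorem}\label{critical}
The solution $U$ is a generalized transition front with average speed $w^*$, and $U_t>0$.
\end{Theorem}

\begin{proof}
Since $U(0,0)=1/2$ and the only constant solutions are $0$ and $1$, Lemma \ref{monotone} gives $U_t>0$. Fix $w\in(w^*,\underline w)$ and let $E=E(w)$. By \eqref{timelimits} there is $\theta>0$ such that
\[
u^w(-\theta,0;\cdot)<\tfrac12<u^w(\theta,0;\cdot)\qquad\text{on }\cH .
\]

\emph{Step 1: $U$ is a transition front.} By property (4) of Definition \ref{def:ap}, the sequences $u^w(\pm\theta,\cdot-m;g\cdot m)$ are time slices of $u^w(\cdot,\cdot;g)$. So \eqref{Usteep} yields, for all $t$ and $m$,
\begin{align}
U(t,m)\ge\tfrac12\ &\Longrightarrow\ U(t,m+j)\ge u^w(-\theta,j;g\cdot m)\quad\text{for all }j\le0,\label{behind}\\
U(t,m)<\tfrac12\ &\Longrightarrow\ U(t,m+j)\le u^w(\theta,j;g\cdot m)\quad\text{for all }j\ge0.\label{ahead}
\end{align}
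By property (2) of the same definition, the bound in \eqref{behind} tends to $1$ as $j\to-\infty$, and the bound in \eqref{ahead} tends to $0$ as $j\to+\infty$, uniformly in $m$.

Consider the set $\{m:U(t,m)\ge1/2\}$. If it were empty, letting $m\to-\infty$ in \eqref{ahead} with $m+j$ fixed would give $U(t,\cdot)\equiv0$. If it were unbounded above, \eqref{behind} would likewise give $U(t,\cdot)\equiv1$. Both contradict $U_t>0$. So this set has a maximum $N(t)$, which does not depend on $w$. Now \eqref{behind} with $m=N(t)$ and \eqref{ahead} with $m=N(t)+1$ give the uniform limits required in Definition \ref{def:gtf}.

\emph{Step 2: the speed.} Let $s<t$ and $m=N(s)+1$. There is a constant $C_2$, independent of $s$, such that
\[
U(s,m+j)\le C_2\,\phi_E(j;g\cdot m)\qquad\text{for all }j\in\Z .
\]
For $j\ge0$ this follows from \eqref{ahead} and $u^w\le v$. For $j<0$ it follows from $U\le1$, since by \eqref{rate} the function $\phi_E$ is bounded away from $0$ on $\{j<0\}\times\cH$. By \eqref{contraction} with $b=0$, we deduce
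\[
\tfrac12\le U(t,N(t))\le C_2\,e^{E(t-s)}\phi_E\big(N(t)-m;g\cdot m\big).
\]
Let $0<\epsilon<L(E)$. By \eqref{rate}, either $N(t)<m$ or
\[
(L(E)-\epsilon)\big(N(t)-m\big)\le E(t-s)+C_\epsilon+\ln(2C_2).
\]
Since $\epsilon$ is arbitrary,
\[
\limsup_{t-s\to+\infty}\frac{N(t)-N(s)}{t-s}\le\frac E{L(E)}=w .
\]
Letting $w\searrow w^*$ and using Proposition \ref{lower}, we conclude that $U$ has average speed $w^*$.
\end{proof}

Theorem \ref{super}, Theorem \ref{critical} and Proposition \ref{lower} together give Theorem \ref{main}.

\end{document}
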